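# A Short Proof of Boundary Estimates for Biharmonic Functions on Lipschitz and Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Z. Shen's theorem on the $L^p$ Dirichlet problem for the biharmonic equation on Lipschitz domains in $\mathbb R^n$, $n\ge 8$, and on convex domains, $n\ge4$. On Lipschitz domains the required decay estimate comes from a difference of two squares, and the resulting range of $p$ is strictly larger than Shen's. On convex domains it comes from comparing a weak solution with its own dilates. This needs no boundary integrals and no approximation by smooth domains.

## 1. Introduction

Throughout the paper $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain with exterior unit normal $N$. Write $L^p_1(\partial\Omega)$ for the first order Sobolev space on the boundary and $(\cdot)^*$ for the nontangential maximal function. Given $f\in L^p_1(\partial\Omega)$ and $g\in L^p(\partial\Omega)$, the $L^p$ Dirichlet problem asks for a function $u$ with

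$$
\Delta^2u=0\ \text{ in }\Omega,\qquad u=f,\quad \frac{\partial u}{\partial N}=g\ \text{ on }\partial\Omega,\qquad (\nabla u)^*\in L^p(\partial\Omega). \tag{1.1}
$$

Boundary values are nontangential limits a.e. Unique solvability is understood to include the bound $\|(\nabla u)^*\|_p\le C(\|\nabla_tf\|_p+\|g\|_p)$, where $\nabla_t$ is the tangential gradient.

Dahlberg, Kenig and Verchota [DKV] proved that (1.1) is uniquely solvable for $|p-2|<\varepsilon$, with $\varepsilon=\varepsilon(\Omega)>0$. The optimal range on Lipschitz domains was found by Pipher and Verchota [PV] for $n\le3$, and by Shen [S1, S2] for $4\le n\le7$. In [S3] Shen obtained the range $2-\varepsilon<p<\infty$ on convex domains with $n\geq 4$. For Lipschitz domains with $n\ge8$ he obtained

$$
2-\varepsilon<p<2+\frac4{n-\lambda_n}+\varepsilon,\qquad \lambda_n=\frac{n+10+2\sqrt{2(n^2-n+2)}}7. \tag{1.2}
$$

This is still the range recorded in the recent paper [G]. For convex domains, Mayboroda and Maz'ya [MM] later bounded the Hessian up to the boundary, using more elaborate weighted identities. Kilty and Shen [KS] then deduced solvability for $1<p<\infty$.

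Our aim is to prove both results of [S3] more simply. As in that paper, we start from a criterion valid for general elliptic systems, [S2, Theorem 1.10], which we state for $\Delta^2$. For $Q\in\partial\Omega$ put $T(Q,r)=B(Q,r)\cap\Omega$ and $I(Q,r)=B(Q,r)\cap\partial\Omega$.

**Theorem 1.3** ([S2]). *Let $n\ge4$ and $0<\lambda<n$. Assume there are $C_0,R_0>0$ such that*

$$
\int_{T(Q,r)}|\nabla v|^2\le C_0\Big(\frac rR\Big)^\lambda\int_{T(Q,R)}|\nabla v|^2 \tag{1.4}
$$

*for all $Q\in\partial\Omega$, all $0<r<R<R_0$, and all $v$ with*

$$
\Delta^2v=0\ \text{ in }\Omega,\qquad v=|\nabla v|=0\ \text{ on }I(Q,R),\qquad(\nabla v)^*\in L^2(\partial\Omega). \tag{1.5}
$$

*Then (1.1) is uniquely solvable for $2<p<2+4/(n-\lambda)$.*

The work of [S3] lies in establishing (1.4), and we prove that estimate from the beginning. Set

$$
\mu_n=2+\sqrt{\tfrac12(n-2)^2-4}. \tag{1.6}
$$

**Main Theorem.** *Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. There is $\varepsilon>0$ for which the following hold.*

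*(a) For $n\ge8$, problem (1.1) is uniquely solvable whenever $2-\varepsilon<p<2+4/(n-\mu_n)$. Moreover $\mu_n>\lambda_n$, so this range contains (1.2) when $\varepsilon$ is small.*

*(b) For $n\ge4$ and convex $\Omega$, problem (1.1) is uniquely solvable whenever $2-\varepsilon<p<\infty$.*

For (a) we follow Maz'ya [M] and Shen [S3] in studying the form $\int\Delta u\,\Delta(\rho^{-\alpha}u)$, where $\rho$ is the distance to a point. Those papers expand the form by repeated integration by parts. We split the conjugated Laplacian into its symmetric and antisymmetric parts, as is customary for Carleman estimates. The integrand becomes a difference of two squares, and the Cauchy–Schwarz inequality compares their integrals. Since the exponent obtained exceeds $\lambda_n$, the hole-filling iteration of [S3] is unnecessary. The same splitting gives Caccioppoli's inequality.

For (b), the proof in [S3] derives a fourth order identity with a boundary term through a chain of lemmas. It applies this identity on smooth convex domains, using $C^4$ regularity up to the boundary, and then passes to the limit in a sequence of Dirichlet problems. We replace these steps by one test function on $\Omega$ itself, namely a smooth radial weight times $t^{-1}v(tx)-v(x)$. This gives (1.4) even for $\lambda=n$, where [S3] has $\lambda<n$.

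Several ingredients of this argument have precedents. The limiting multiplier $x\cdot\nabla v-v$ is the one in Shen's identity with $\alpha=n-2$. Ros-Oton and Serra [RS] use dilates of a solution as test functions to obtain Pohozaev inequalities on star-shaped domains. The supporting half-space is exploited in [MM], through eigenvalues of the hemisphere. Our inequality (3.3) is also akin to the monotonicity formula for biharmonic maps in [CWY].

Apart from textbook facts on Sobolev spaces, we quote only Theorem 1.3, the theorem of [DKV], and Verchota's $L^2$ regularity theorem [V]. All three are also quoted in [S3]. No result of [S3], [MM] or [KS] is used.

## 2. Decay Estimates on Lipschitz Domains

This section proves part (a). The preliminaries up to Remark 2.7 also serve in Section 3. Integrals without a specified domain are over $\mathbb R^n$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^n)$. We write $B_r=B(0,r)$.

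Call $v$ *clamped* in a ball $B$ if $v\in W^{2,2}_{\rm loc}(B)$, $v=0$ a.e. in $B\setminus\Omega$, and $\Delta^2v=0$ in $B\cap\Omega$. Call $h\in W^{2,2}(\mathbb R^n)$ *admissible* if it has compact support in $B$ and vanishes a.e. outside $\Omega$. Since $\Omega$ is Lipschitz, an admissible $h$ is a $W^{2,2}$ limit of functions in $C_0^\infty(B\cap\Omega)$. Hence, for clamped $v$,

$$
\int\Delta v\,\Delta h=\int\nabla^2v:\nabla^2h=0. \tag{2.1}
$$

Let $\psi$ be smooth and positive, and let $w=\psi u$. Put

$$
U=\Delta w+\frac{|\nabla\psi|^2}{\psi}u,\qquad V=2\nabla\psi\cdot\nabla u+\Big(\Delta\psi+\frac{|\nabla\psi|^2}\psi\Big)u .
$$

The product rule gives $U-V=\psi\Delta u$ and $U+V=\psi^{-1}\Delta(\psi^2u)$. Therefore, pointwise,

$$
\Delta u\,\Delta(\psi^2u)=U^2-V^2. \tag{2.2}
$$

The next two lemmas are known, and we include proofs for completeness. The first is Caccioppoli's inequality.

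**Lemma 2.3.** *If $v$ is clamped in $B(Q,2r)$, then*

$$
\int_{B(Q,r)}\big(r^2|\nabla v|^2+r^4|\nabla^2v|^2\big)\le C_n\int_{B(Q,2r)}v^2. \tag{2.4}
$$

*Proof.* We may take $Q=0$, $r=1$ and $L=\|v\|_{L^2(B_2)}<\infty$. Let $0\le\zeta\in C_0^\infty(B_2)$ equal $1$ on $B_1$, and let $w=\zeta^2v$. Apply (2.2) with $\psi=\zeta^2$ where $\zeta>0$; elsewhere all the integrands below vanish. By (2.1),

$$
0=\int\Delta v\,\Delta(\zeta^4v)=\big\|\Delta w+4|\nabla\zeta|^2v\big\|^2-\big\|4\nabla\zeta\cdot\nabla(\zeta v)+v\Delta(\zeta^2)\big\|^2 .
$$

Thus $\|\Delta w\|\le C\|\nabla(\zeta v)\|+CL$. Also $|\nabla(\zeta v)|^2=\nabla v\cdot\nabla w+v^2|\nabla\zeta|^2$, so $\|\nabla(\zeta v)\|^2\le L\|\Delta w\|+CL^2$. Together these give $\|\nabla(\zeta v)\|+\|\Delta w\|\le CL$. Since $\|\nabla^2w\|=\|\Delta w\|$, the lemma follows. ∎

**Lemma 2.5.** *A function $v$ satisfying (1.5), extended by zero outside $\Omega$, is clamped in $B(Q,R)$.*

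*Proof.* We use the $L^2$ theory in the following form. Let $G$ be a bounded Lipschitz domain and let $F$ be smooth near $\overline G$. By [V], the solution $h$ of the $L^2$ Dirichlet problem in $G$ with the boundary data of $F$ satisfies $(\nabla^2h)^*\in L^2(\partial G)$. In particular $h\in W^{2,2}(G)$. Together with the estimate of [DKV], this gives

$$
h-F\in W_0^{2,2}(G),\qquad \|h\|_{L^2(G)}\le C_G\big\||F|+|\nabla F|\big\|_{L^2(\partial G)}. \tag{2.6}
$$

We must show that $v$ is $W^{2,2}$ near each $P\in I(Q,R)$. Take a small coordinate cylinder $Z\Subset B(Q,R)$ about $P$, near which $\Omega$ lies above a Lipschitz graph. Let $G=Z\cap\Omega$, and let $\zeta\in C_0^\infty(Z)$ equal $1$ on a ball $B(P,2\delta)$. For small $\tau>0$ the translate $v^\tau=v(\cdot+\tau e_n)$ is biharmonic near $\overline G$. Let $h^\tau$ be the solution above for $F=\zeta v^\tau$.

Choose the aperture in $(\cdot)^*$ wide enough to include vertical approach. Then $|v^\tau|+|\nabla v^\tau|$ is at most $2(\nabla v)^*$ and tends to zero a.e. on $Z\cap\partial\Omega$. By dominated convergence and (2.6), $h^\tau\to0$ in $L^2(G)$.

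The zero extensions of $v^\tau-h^\tau$ are therefore clamped in $B(P,2\delta)$ and converge to $v$ in $L^2$ there. By Lemma 2.3 they are bounded in $W^{2,2}(B(P,\delta))$, so $v$ belongs to that space. ∎

**Remark 2.7** (Normalization). Fix $R_0,c>0$ so that $|B(Q,r)\setminus\Omega|\ge cr^n$ for $Q\in\partial\Omega$ and $r<R_0$. Poincaré's inequality then gives

$$
\int_{B(Q,r)}h^2\le Cr^2\int_{B(Q,r)}|\nabla h|^2\qquad\text{if } h=0\text{ a.e. outside }\Omega. \tag{2.8}
$$

In proving (1.4) we translate and dilate so that $Q=0$ and $R=2$. We may assume $r<1/8$, since the estimate is trivial otherwise. Put $M=\|\nabla v\|_{L^2(B_2)}$. By Lemma 2.5, $v$ is clamped in $B_2$. By (2.4) and (2.8),

$$
\|v\|_{W^{2,2}(B_1)}\le CM. \tag{2.9}
$$

The estimate to be proved is now $\int_{B_r}|\nabla v|^2\le Cr^\lambda M^2$. We fix a radial $\chi\in C_0^\infty(B_1)$ with $\chi\ge0$ and $\chi=1$ on $B_{1/2}$, and write $A=B_1\setminus B_{1/2}$.

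Part (a) rests on the following weighted inequality.

**Lemma 2.10.** *Let $\alpha>0$ satisfy $\kappa:=\frac14(n-2)^2-2-\frac12\alpha^2>0$. Let $u\in W^{2,2}(\mathbb R^n)$ have compact support not containing $y$, and put $\rho=|x-y|$. Then*

$$
\kappa^2\int\rho^{-\alpha-4}u^2\le\int\Delta u\,\Delta(\rho^{-\alpha}u). \tag{2.11}
$$

*Proof.* Assume $u\not\equiv0$. Let $a=\alpha/2$, $m=(n-2)/2$ and $w=\rho^{-a}u$. For $\psi=\rho^{-a}$ the functions in (2.2) are

$$
U=\Delta w+a^2\rho^{-2}w,\qquad V=-2a\big(\rho^{-1}\partial_\rho w+m\rho^{-2}w\big).
$$

Put $X=\|\rho^{-2}w\|$ and $Y=\|\rho^{-1}\partial_\rho w+m\rho^{-2}w\|$. The divergence theorem gives $\int\rho^{-3}w\,\partial_\rho w=(1-m)X^2$. Hence

$$
Y^2=\int\rho^{-2}|\partial_\rho w|^2+(2m-m^2)X^2
$$

and

$$
-\int\rho^{-2}w\,\Delta w=\int\rho^{-2}|\nabla w|^2+(2m-2)X^2\ge Y^2+(m^2-2)X^2 .
$$

Since $m^2-2=2a^2+\kappa$, the Cauchy–Schwarz inequality yields

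$$
X\|U\|\ge-\int\rho^{-2}w\,U\ge Y^2+a^2X^2+\kappa X^2\ge X(2aY+\kappa X).
$$

So $\|U\|\ge\|V\|+\kappa X$, and $\|U\|^2-\|V\|^2\ge\kappa^2X^2$. By (2.2), this is (2.11). ∎

**Theorem 2.12.** *If $n\ge8$, then (1.4) holds on $\Omega$ for every $\lambda\in(2,\mu_n)$.*

*Proof.* Normalize as in Remark 2.7 and set $\alpha=\lambda-2$. Then $\kappa>0$ by (1.6). Pick $y\in B_r\setminus\overline\Omega$ and apply Lemma 2.10 to $u=\chi v$. The function $\rho^{-\alpha}u$ is admissible, so (2.1) allows us to write

$$
\kappa^2\int\rho^{-\alpha-4}u^2\le\int(\Delta u-\Delta v)\,\Delta(\rho^{-\alpha}u).
$$

The integrand on the right vanishes outside $A$, and $1/4\le\rho\le2$ on $A$. By (2.9), the right side is at most $CM^2$. On $B_{2r}$ we have $u=v$ and $\rho\le3r$. Using (2.4), we conclude that

$$
\int_{B_r}|\nabla v|^2\le\frac C{r^2}\int_{B_{2r}}v^2\le Cr^{\alpha+2}M^2 .\qquad∎
$$

*Proof of part (a) of the Main Theorem.* Note that $\mu_n<n$. Theorems 2.12 and 1.3 cover $2<p<2+4/(n-\mu_n)$, and [DKV] covers $2-\varepsilon<p\le2$.

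It remains to compare the exponents. By (1.2), the number $\beta=\lambda_n-2$ satisfies

$$
7\beta^2=n^2+2(n-4)\beta\le n^2+(n-4)^2+\beta^2.
$$

Thus $\beta^2\le(n^2-4n+8)/3$, and for $n\ge8$,

$$
(\mu_n-2)^2-\beta^2\ge\frac{n^2-4n-4}2-\frac{n^2-4n+8}3=\frac{n^2-4n-28}6>0.
$$

Hence $\mu_n>\lambda_n$. ∎

## 3. Decay Estimates on Convex Domains

We turn to part (b). Let $\Omega$ be convex with $0\in\partial\Omega$. Convexity will be used in two ways:

- If $x\notin\Omega$ and $t>1$, then $tx\notin\Omega$.
- After a rotation, $\Omega\subset\mathbb R^n_+=\{x_n>0\}$.

Write $D=x\cdot\nabla$. All weights below are smooth functions of $s=|x|^2/2\in[0,\infty)$, and a prime means $d/ds$. For such a weight $\eta$,

$$
\nabla\eta=\eta'x,\qquad\nabla^2\eta=\eta'I+\eta''x\otimes x,\qquad D\eta=2s\eta'.
$$

We associate to $\eta$ a second weight $k$. Its definition and first two derivatives are

$$
k=(D+n-2)\eta,\qquad k'=(D+n)\eta',\qquad k''=(D+n+2)\eta''. \tag{3.1}
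$$

The first geometric property gives our main inequality.

**Lemma 3.2.** *Let $v$ be clamped in $B_2$ and put $\varphi=Dv-v$. If the weight $\eta\ge0$ has compact support in $B_1$, then*

$$
\int\Big(k|\nabla^2v|^2-4\eta'|\nabla\varphi|^2+k''\varphi^2\Big)\le\int\Big(k'|\nabla v|^2+k''v^2\Big). \tag{3.3}
$$

*Proof.* For $1<t<3/2$ let $v_t(x)=t^{-1}v(tx)$ and $d_t=v_t-v$. Since $v_t$ vanishes outside $\Omega$, the function $\eta d_t$ is admissible. By (2.1),

$$
0=\int\eta\,\nabla^2v:\nabla^2d_t+\int\nabla^2v:\big(2\nabla\eta\otimes\nabla d_t+d_t\nabla^2\eta\big).
$$

In the first integral use $2\nabla^2v:\nabla^2d_t\le|\nabla^2v_t|^2-|\nabla^2v|^2$ and change variables. This gives

$$
\int\big(\eta(x)-t^{2-n}\eta(x/t)\big)|\nabla^2v|^2\le2\int\nabla^2v:\big(2\nabla\eta\otimes\nabla d_t+d_t\nabla^2\eta\big).
$$

Divide by $t-1$ and let $t\downarrow1$. The weight on the left tends uniformly to $k$. On the right, $d_t/(t-1)\to\varphi$ in $W^{1,2}(B_1)$, because $v\in W^{2,2}(B_{3/2})$. Since $(\nabla^2v)x=\nabla\varphi$, the limit is

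$$
\int k|\nabla^2v|^2\le4\int\eta'|\nabla\varphi|^2+2\int\varphi\,\big(\eta'\Delta v+\eta''D\varphi\big). \tag{3.4}
$$

To evaluate the last term, integrate $\Delta v$ by parts and use $\nabla\varphi=D\nabla v$ and $Dv=\varphi+v$:

$$
\begin{aligned}
2\int\varphi\,(\eta'\Delta v+\eta''D\varphi)
&=-2\int\eta'\,\nabla\varphi\cdot\nabla v+2\int\eta''\varphi\,(D\varphi-Dv)\\
&=-\int\eta'\,D|\nabla v|^2+\int\eta''\,(D-2)(\varphi^2-v^2)\\
&=\int k'|\nabla v|^2-\int k''(\varphi^2-v^2).
\end{aligned}
$$

The final step uses (3.1) and the fact that the adjoint of $D$ is $-(D+n)$. It is legitimate because $|\nabla v|^2$, $\varphi^2$ and $v^2$ lie in $W^{1,1}(B_1)$. Inserting the result in (3.4) proves (3.3). ∎

The second geometric property controls the right side of (3.3). The tool is the classical ground state substitution, here with the function $x_n$.

**Lemma 3.5.** *Let $\omega\ge0$ be a smooth function of $s$, and let $u\in W_0^{1,2}(\mathbb R^n_+)$ have bounded support. Then*

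$$
\int\big(\omega|\nabla u|^2+\omega'u^2\big)\ge0 .
$$

*Proof.* By density we may take $u\in C_0^\infty(\mathbb R^n_+)$. Since $\partial_n\omega=\omega'x_n$,

$$
0\le\int\omega\Big|\nabla u-\frac u{x_n}e_n\Big|^2=\int\omega\Big(|\nabla u|^2-\partial_n\Big(\frac{u^2}{x_n}\Big)\Big)=\int\big(\omega|\nabla u|^2+\omega'u^2\big).\qquad∎
$$

**Theorem 3.6.** *If $\Omega$ is convex and $n\ge3$, then (1.4) holds with $\lambda=n$.*

*Proof.* Normalize as in Remark 2.7, with $\Omega\subset\mathbb R^n_+$. Let

$$
\Gamma=(|x|^2+r^2)^{(2-n)/2},\qquad K=(D+n-2)\Gamma=(n-2)\,r^2(|x|^2+r^2)^{-n/2}.
$$

Then $\Gamma'<0$, $K'<0$ and $K''>0$.

Apply Lemma 3.2 with $\eta=\chi\Gamma$, and put $u=\chi v$. On $B_{1/2}$ we have $\eta=\Gamma$, $k=K$ and $u=v$, so the two terms of (3.3) containing $\varphi$ are nonnegative there. On $A$ the weights $\eta,k,K$ and their first two derivatives are bounded independently of $r$. By (2.9), each integral over $A$ is therefore at most $CM^2$ in absolute value. It follows that

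$$
\int_{B_{1/2}}K|\nabla^2v|^2\le\int\big(K'|\nabla u|^2+K''u^2\big)+CM^2\le CM^2,
$$

where the last step is Lemma 3.5 with $\omega=-K'$.

On $B_r$ we have $K\ge c_nr^{2-n}$. Applying (2.8) to each $\partial_jv$, we obtain

$$
\int_{B_r}|\nabla v|^2\le Cr^2\int_{B_r}|\nabla^2v|^2\le Cr^nM^2.\qquad∎
$$

*Proof of part (b) of the Main Theorem.* By Theorem 3.6, estimate (1.4) holds for every $0<\lambda<n$. Theorem 1.3 then gives unique solvability for all $2<p<\infty$, and [DKV] gives it for $2-\varepsilon<p\le2$. ∎
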